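\documentclass[oneside, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{\mathrm{K}(n)}
\newcommand{\Kt}{\widetilde{\mathrm{K}}(n)}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exl}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem*{Th-intro}{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lm}[Def]{Lemma}

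\begin{document}

\title[Chern classes from Morava K-theories: a short proof]
{A short proof of Sechin's theorem\\ on Chern classes from Morava K-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sechin constructed Chern classes from the $n$-th algebraic Morava K-theory to every
$p^n$-typical oriented theory. He showed that they freely generate all operations
when the coefficient ring of the target is a free $\Zp$-module.
We give a short proof of this theorem, valid for all torsion-free coefficient rings.

Like the original proof, ours starts from Vishik's reduction to products of projective spaces.
The rest is elementary algebra of power series, and the case of Chow groups is proved
rather than assumed. The classes are defined rationally by prescribing one coefficient
in each degree, and this normalization forces them to be integral.
\end{abstract}

\maketitle

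\section*{Introduction}

\subsection*{Operations from Morava K-theories}

Every operation from reduced $\mathrm{K}_0$ to an oriented cohomology theory
is a power series in Chern classes (Vishik, see \cite[Th.~2.1]{Sech1}).
Localized at a prime $p$, the theory $\mathrm{K}_0$ becomes, up to orientation, the first
of the algebraic Morava K-theories $\Kn^*$. These are obtained from algebraic cobordism
by means of formal group laws $F$ of height $n$ over $\Zp$.

The higher Morava K-theories have Chern classes too. The first $p^n$ of them, with values in Chow groups
modulo torsion, are due to Petrov and Semenov \cite{PetSem}. Sechin constructed the whole sequence,
first for $\CH^*\ot\Zp$ \cite{Sech1} and then for all $p^n$-typical theories \cite{Sech2}.
The latter include $\Kn^*$ itself. This leads to a gamma filtration on $\Kn^*$
and to bounds on torsion in Chow groups of quadrics \cite{SechSem}.

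\subsection*{Results of the paper}

We give a new proof of the main theorem of \cite{Sech2}, which contains that of \cite{Sech1}.

\begin{Th-intro}[Sechin; see Theorem~\ref{th:main} for the full statement]
Let $A^*$ be a $p^n$-typical oriented theory. There are operations
$c_j\colon \Kn^*\to A^*$, $j\ge 1$, such that the values of $c_j$ are supported in codimension at least $j$
and $c_{tot}=\sum_j c_jt^j$ satisfies
$$c_{tot}(\xi+\eta)=F(c_{tot}(\xi),c_{tot}(\eta)).$$
If the coefficient ring $A$ is torsion-free, then the ring of operations from the reduced theory $\Kt^*$
to $A^*$ is $A[[c_1,c_2,\ldots]]$, and likewise for poly-operations.
\end{Th-intro}

In \cite{Sech2} the last assertion is stated for $A$ free over $\Zp$.

\subsection*{Methods and ideas of the proof}

The only earlier proof that we know of is the one in \cite{Sech2}.
It takes the theorem for Chow groups from \cite{Sech1}. It shows, using resolution of singularities and
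a non-additive Riemann--Roch formula, that the topological filtration on operations
can be read off from projective spaces. It then builds a basis of the integral additive operations to the universal
theory $B^*=BP\{n\}^*$ by nested inductions. Finally, it removes the denominators of each $c_j$ one power of $p$ at a time.

We need none of these steps. Apart from the basic properties of algebraic cobordism and of formal group laws,
our only input is Vishik's general theorem that an operation from a free theory amounts to its action on products
of projective spaces. This theorem underlies \cite{Sech1, Sech2} as well. The proof then has three steps.

\emph{Existence.} The expansion of $d$ in base $p^n$ singles out one coefficient $\eps_d(\theta)$
of an operation $\theta$. These coefficients detect gradable additive operations with values in an \emph{arbitrary}
module. We solve the Cartan formula over $B\ot\QQ$, subject to the linear conditions $\eps_d(c_j)=\delta_{dj}$.
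By induction on $j$, the reduction of $c_j$ to $(B\ot\QQ)/B$ is additive. All its coefficients $\eps_d$ vanish,
so it is zero and $c_j$ is integral.

\emph{Independence.} Modulo $p$, a relation of minimal weight $d$ between the leading terms of the $c_j$
must have a linear term. The coefficient $\eps_d$ rules this out if $p^n\nmid d$,
and the $p$-series of $F$ rules it out if $p^n\mid d$.

\emph{Generation.} Euler's identity for homogeneous polynomials expresses the leading term of any operation
through the Chern character, and hence through the $c_j$. Independence modulo $p$ shows that no denominators occur.

Several ideas are borrowed. Sechin introduced the plan of making $\log_F c_{tot}$ additive,
the notion of a gradable operation, and the passage to leading terms.
Proposition~\ref{prop:detect} is an explicit version, for all coefficient modules, of his result that
gradable additive operations to $\CH^d/p$ form a line \cite[Section~4.5]{Sech1}.
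The description of additive operations in Section~\ref{sec:functionals} is equivalent to the one in \cite[Th.~6.2]{Vish1}.
In the form used here it is familiar from Hopf rings \cite{RavWil, Wil};
see also \cite{dSI} for a related ring generated by coefficients of Lubin--Tate endomorphisms.
That a minimal relation is primitive \cite{MilMoo} and that a looped operation is additive
(cf.\ \cite[Section~3.1]{Vish1}) are standard arguments.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes the notation, recalls Vishik's theorem and states the main theorem.
Section~\ref{sec:add} proves two facts about additive operations.
Section~\ref{sec:proof} carries out the three steps above.

\section{Preliminaries}\label{sec:prelim}

Varieties are smooth and quasi-projective over a field $k$ of characteristic $0$.
We fix a prime $p$ and an integer $n\ge1$, and put $q=p^n$. For a $\Zp$-module $M$ we write $M_\QQ=M\ot\QQ$.

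\subsection{Oriented theories and operations}

An \emph{oriented theory} $A^*$ is an oriented cohomology theory of Levine--Morel that satisfies the localization axiom
\cite[Def.~2.1]{Vish1}. As in \cite{Sech2}, it need not be graded.
We write $A=A^*(\Spec k)$ for its coefficient ring and $F_A$ for its formal group law.
The subgroup $\tau^jA^*(X)$ consists of the elements that vanish outside a closed subset of codimension at least $j$.

Algebraic cobordism $\Omega^*$ is the universal oriented theory, and its coefficient ring is the Lazard ring $\LL$
\cite[Th.~1.2.6, 1.2.7]{LevMor}. The group $\Omega^j(X)$ is generated by classes of projective morphisms $Y\to X$ of codimension $j$.
A formal group law over a ring $R$ gives the \emph{free theory} $\Omega^*\ot_\LL R$.
As a presheaf, a free theory is the direct sum of its constant part $R$ and its reduced part $\tau^1$
\cite[Cor.~4.4.3]{LevMor}. We denote the reduced part by a tilde.

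An \emph{operation} $E^*\to A^*$ is a morphism of presheaves of sets.
An \emph{$r$-ary poly-operation} is an operation $(E^*)^{\times r}\to A^*$.
These are the internal poly-operations. Pull-backs along projections and diagonals identify them with the external ones.

\subsection{$p^n$-typical theories and Morava K-theories}\label{sec:typical}

A power series is called \emph{gradable} if, in each of its monomials, every variable has exponent
congruent to $1$ modulo $q-1$. A product of $m\equiv 1 \pmod{q-1}$ gradable series in the same variables is gradable.
In one variable, composition and inversion preserve gradability. Note also that
\begin{equation}\label{eq:powers}
p^i\equiv 1 \pmod{q-1}\quad\text{if and only if}\quad n\mid i.
\end{equation}

\begin{Def}[{\cite[Sections 3.1, 3.2]{Sech2}}]
A formal group law over a $\Zp$-algebra is \emph{$p^n$-typical} if it is $p$-typical and its $p$-series is gradable.
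An oriented theory is \emph{$p^n$-typical} if its formal group law is.
An \emph{$n$-th Morava K-theory} is the free theory $\Kn^*=\Omega^*\ot_\LL\Zp$ of a $p^n$-typical law $F$ over $\Zp$
whose reduction has height $n$, that is,
\begin{equation}\label{eq:height}
[p]_F(x)\equiv vx^q+\text{higher terms} \pmod p,\qquad v\in\Fp^\times.
\end{equation}
\end{Def}

The universal $p$-typical law is defined over $\Zp[v_1,v_2,\ldots]$, where $\deg v_i=1-p^i$, and is homogeneous of degree $1$.
If the $v_i$ are Araki's generators, its $p$-series is the formal sum of $px$ and the terms $v_ix^{p^i}$
\cite[A2.1.25, A2.2.4]{Rav}. Put
$$B=\Zp[v_1,v_2,\ldots]/(v_i : n\nmid i),\qquad B^*=\Omega^*\ot_\LL B.$$
The ring $B$ is torsion-free and is concentrated in non-positive degrees divisible by $q-1$. Its part of degree $0$ is $\Zp$.
By homogeneity the logarithm $\log_B$ of $F_B$ is gradable.

Every $p^n$-typical law is induced from $F_B$. Indeed, the coefficient of $x^{p^i}$ in the universal $p$-series is
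$v_i$ plus a polynomial of degree $1-p^i$ in $v_1,\ldots,v_{i-1}$. Let $n\nmid i$. By \eqref{eq:powers}, this coefficient
vanishes for a $p^n$-typical law, and every monomial of the polynomial contains some $v_h$ with $n\nmid h$.
So $v_i$ maps to zero, by induction on $i$.

Thus every $p^n$-typical theory receives a canonical morphism of theories $B^*\to A^*$.
The group $B^j(X)$ is generated by $B$-multiples of classes of morphisms of codimension at least $j$, so
\begin{equation}\label{eq:support}
B^j(X)\subset\tau^jB^*(X),\qquad B^j(X)=0\ \text{ for } j>\dim X.
\end{equation}

From now on we fix $\Kn^*$ and its law $F$. Since $F$ is induced from $F_B$, the series $\log_F$ and its inverse $\exp_F$ are gradable.
For the same reason the grading of $\Omega^*$ induces a $\ZZ/(q-1)$-grading on $\Kn^*$.

\subsection{Vishik's theorem and formal operations}

Define the value of a theory on $(\PP^\infty)^l$ as the limit of its values on the varieties $(\PP^N)^l$. Then
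$$\Kn^*((\PP^\infty)^l)=\Zp[[x_1,\ldots,x_l]],\qquad A^*((\PP^\infty)^l)=A[[z_1,\ldots,z_l]],$$
where $x_i$ and $z_i$ are the first Chern classes of $\mathcal O(1)$ on the $i$-th factor.

\begin{Th}[{Vishik, \cite[Th.~5.1]{Vish2}}]\label{th:vishik}
Let $E^*$ be a free theory and let $A^*$ be an oriented theory.
Restriction is a bijection from the set of zero-preserving operations $E^*\to A^*$
to the set of families of zero-preserving maps $E^*((\PP^\infty)^l)\to A^*((\PP^\infty)^l)$, $l\ge0$,
that commute with pull-backs along permutations of the factors, partial projections, partial point embeddings,
partial diagonals and partial Segre embeddings.
\end{Th}

This ungraded form follows from the graded one, because an ungraded theory $A^*$ is the part of degree $0$
of the graded theory $A^*[\beta^{\pm1}]$. The theorem covers poly-operations too,
since $(\Kn^*)^{\times r}$ is the free theory with coefficient ring $(\Zp)^r$.
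We shall need such families of maps with coefficients in a module.

\begin{Def}
Let $G$ be a formal group law over a $\Zp$-algebra, and let $M$ be a module over this algebra.
An \emph{$r$-ary formal operation with coefficients in $(M,G)$} is a family of maps
$$\theta\colon \Zp[[x_1,\ldots,x_l]]^r\to M[[z_1,\ldots,z_l]],\qquad l\ge0,$$
that commutes with the following substitutions, made simultaneously in the $x$'s and the $z$'s:
permuting the variables, adding a variable, setting a variable to zero, identifying two variables, and
$$x_i\mapsto F(x_i,x_0),\quad z_i\mapsto G(z_i,z_0),\qquad\text{where $x_0$, $z_0$ are new variables.}$$
We take $r=1$ unless stated otherwise.
We call $\theta$ \emph{reduced} if it does not depend on the constant terms of its arguments.
The \emph{order} of $\theta$ is the least degree in the $z_i$ of a monomial occurring in its values.
We call $\theta$ \emph{homogeneous of degree $d$} if only monomials of degree $d$ occur.
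\end{Def}

Let $G_a(y,z)=y+z$. Suppose that $\theta$ has order at least $d$. Since $G\equiv G_a$ modulo terms of degree at least $2$,
the components of degree $d$ of the values of $\theta$ form a formal operation $\tr_d\theta$ with coefficients in $(M,G_a)$.
If $\theta$ comes from an operation to $\tau^dA^*$, $d\ge1$, then $\tr_d\theta$ gives an operation to $\CH^d\ot A$ by Theorem~\ref{th:vishik}.
This is the definition of the \emph{truncation} in \cite[Section~2.2]{Sech2}.

\begin{Lm}[{cf.\ \cite[Prop.~5.3]{Vish2}}]\label{lm:cont}
Let $\theta$ be an $r$-ary formal operation. If $\xi\equiv\xi'$ modulo a monomial $x^I$, then
$\theta(\xi)\equiv\theta(\xi')$ modulo $z^I$. If $\xi$ and $\xi'$ agree in degrees less than $N$, so do $\theta(\xi)$ and $\theta(\xi')$.
\end{Lm}
\begin{proof}
Let $\xi'=\xi+x^I\zeta$, and take $m=|I|$ new variables $x'_1,\ldots,x'_m$.
The series $\theta(\xi+x_1'\cdots x_m'\zeta)-\theta(\xi)$ vanishes when any $z'_i$ is set to zero,
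so it is divisible by $z_1'\cdots z_m'$. Now identify the new variables with the factors of $x^I$.
For the second claim, apply the first to each of the finitely many monomials of degree $N$ in turn.
\end{proof}

\subsection{Statement of the main theorem}

Given operations $c_j$, $j\ge1$, put $c_{tot}=\sum_{j\ge1}c_jt^j$. The \emph{Cartan formula} is the identity
\begin{equation}\label{eq:cartan}
c_{tot}(\xi+\eta)=F(c_{tot}(\xi),c_{tot}(\eta)).
\end{equation}
A \emph{system of Chern classes in Chow groups} is a sequence of operations $c_j^{\CH}\colon\Kn^*\to\CH^j\ot\Zp$
satisfying \eqref{eq:cartan}, such that every operation $\Kt^*\to\CH^*\ot\Zp$ is a power series in them.

\begin{Th}\label{th:main}
Systems of Chern classes in Chow groups exist. Let $(c_j^{\CH})$ be any one of them, and let $A^*$ be a $p^n$-typical oriented theory.
Then there are operations $c_j\colon\Kn^*\to A^*$, $j\ge1$, with the following properties.
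\begin{enumerate}[i)]
\item The operation $c_j$ vanishes on $\Kn^h$ unless $h\equiv j\pmod{q-1}$.
\item The values of $c_j$ lie in $\tau^jA^*$, and $\tr_jc_j=c_j^{\CH}\ot\id_A$.
\item The Cartan formula \eqref{eq:cartan} holds in $A^*(X)[[t]]$ for every $X$ and all $\xi,\eta\in\Kn^*(X)$.
\item Suppose that $A$ is torsion-free, for example free over $\Zp$. Then for each $r\ge1$ every poly-operation
$(\Kt^*)^{\times r}\to A^*$ with arguments $\xi_1,\ldots,\xi_r$ is a unique power series over $A$
in the $c_j(\xi_s)$, $j\ge1$, $1\le s\le r$. Every such series defines a poly-operation.
\end{enumerate}
\end{Th}

\section{Additive operations}\label{sec:add}

In this section we describe an additive formal operation by a linear functional on a polynomial ring.
We then determine how much of this functional is needed to recover the operation.

\subsection{Additive operations as functionals}\label{sec:functionals}

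Let $\phi$ be an additive formal operation with coefficients in $(M,G)$. It is automatically $\Zp$-linear.
The series $\phi(x_1\cdots x_l)$ is symmetric, and by Lemma~\ref{lm:cont} it is divisible by $z_1\cdots z_l$.
Define a $\Zp$-linear map $\hat\phi\colon\Zp[b_1,b_2,\ldots]\to M$ by sending $b_{i_1}\cdots b_{i_l}$
to the coefficient of $z_1^{i_1}\cdots z_l^{i_l}$ in $\phi(x_1\cdots x_l)$. Put $b(z)=\sum_{i\ge1}b_iz^i$. Then
\begin{equation}\label{eq:functional}
\phi(\xi)=\hat\phi\bigl(\xi(b(z_1),\ldots,b(z_l))\bigr),
\end{equation}
where $\hat\phi$ is applied to each coefficient. Indeed, this holds for $x_1\cdots x_l$ by definition.
It extends to all monomials by identifying variables, and to all series by linearity and Lemma~\ref{lm:cont}.

Let $J\subset\Zp[b_1,b_2,\ldots]$ be the ideal generated by the coefficients of
$$b(y+z)-F(b(y),b(z)).$$
It is homogeneous if $b_i$ is given weight $i$. \emph{If $G=G_a$, then $\hat\phi$ vanishes on $J$.}
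To see this, substitute $x_1\mapsto F(x_1,x_0)$ in $x_1\cdots x_l$. By \eqref{eq:functional} we obtain, for all $l\ge1$,
$$\hat\phi\bigl(F(b(z_1),b(z_0))\,b(z_2)\cdots b(z_l)\bigr)=\hat\phi\bigl(b(z_1+z_0)\,b(z_2)\cdots b(z_l)\bigr),$$
and it remains to compare coefficients.

Let $\ch_d(\xi)$ be the component of degree $d$ of $\xi(\exp_Fz_1,\ldots,\exp_Fz_l)$.
These components of the \emph{Chern character} are additive formal operations with coefficients in $(\QQ,G_a)$,
and $\ch_d(x_1\cdots x_d)=z_1\cdots z_d$.

\begin{Lm}\label{lm:rational}
Let $V$ be a $\QQ$-vector space, and let $\phi$ be an additive formal operation with coefficients in $(V,G_a)$.
Then $\phi=\sum_{d\ge0}a_d\,\ch_d$, where $a_d\in V$ is the coefficient of $z_1\cdots z_d$ in $\phi(x_1\cdots x_d)$.
\end{Lm}
\begin{proof}
Over $\QQ[b_1,b_2,\ldots]/J_\QQ$ the series $\log_Fb(z)$ is additive, so $b(z)=\exp_F(b_1z)$.
Hence \eqref{eq:functional} reads $\phi=\sum_d\hat\phi(b_1^d)\,\ch_d$.
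\end{proof}

\subsection{One coefficient in each degree}

Following \cite{Sech1}, we call a formal operation $\theta$ \emph{gradable} if all the series $\theta(x_1\cdots x_l)$, $l\ge1$,
are gradable. We do not require $\theta$ to be additive. The operations $\ch_d$ are gradable, because $\exp_F$ is.

\begin{Def}
Expand $d\ge0$ in base $q$ as $d=q^{m_1}+\ldots+q^{m_l}$, where $m_1\le\ldots\le m_l$ and each power occurs at most $q-1$ times.
For a formal operation $\theta$ put
$$\eps_d(\theta)=\text{the coefficient of } z_1^{q^{m_1}}\cdots z_l^{q^{m_l}}\text{ in }\theta(x_1\cdots x_l).$$
\end{Def}

Let $\theta$ and $\theta'$ be zero-preserving formal operations with coefficients in a ring.
By Lemma~\ref{lm:cont}, the series $(\theta\theta')(x_1\cdots x_l)$ is divisible by $z_1^2$. If $q\nmid d$, then $m_1=0$. Therefore
\begin{equation}\label{eq:products}
\eps_d(\theta\theta')=0\qquad\text{if } q\nmid d.
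\end{equation}

\begin{Prop}\label{prop:detect}
Let $\phi$ be a non-zero gradable additive formal operation with arbitrary coefficients $(M,G)$, and let $d$ be its order.
Then $\eps_d(\phi)\ne0$. In particular, $\eps_d(\ch_d)\ne0$ for all $d$.
\end{Prop}
\begin{proof}
Replacing $\phi$ by $\tr_d\phi$, we may assume that $G=G_a$. Then $\hat\phi$ factors through the graded ring
$$R=\Zp[b_1,b_2,\ldots]\big/\bigl(J,\ b_i \text{ for } i\not\equiv1 \bmod (q-1)\bigr),$$
and it is non-zero on the component $R_d$ of weight $d$. We have $\eps_d(\phi)=\hat\phi(e_d)$, where $e_d=b_{q^{m_1}}\cdots b_{q^{m_l}}$.
So it suffices to show that $e_d$ generates the $\Zp$-module $R_d$.

For $0<a<i$, compare the coefficients of $y^az^{i-a}$ in $b(y+z)=F(b(y),b(z))$.
This expresses $\binom ia b_i$ as a polynomial in $b_1,\ldots,b_{i-1}$.
Unless $i$ is a power of $p$, one of these binomial coefficients is prime to $p$.
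In view of \eqref{eq:powers}, the ring $R$ is therefore generated by $b_1,b_q,b_{q^2},\ldots$.

Over $R/p$ we have $[p]_F(b(z))=b(pz)=0$. By \eqref{eq:height}, the left side is $b(z)^q$ times an invertible series.
Hence $\sum_i b_i^qz^{qi}=0$, that is, $b_i^q=0$ in $R/p$ for all $i$.
Thus $R_d/p$ is spanned by the monomials of weight $d$ in the $b_{q^m}$ with all exponents less than $q$.
The only such monomial is $e_d$. Since $R_d$ is finitely generated, Nakayama's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix elements $u_j\in\Zp$, $j\ge1$, such that $u_j$ is a unit whenever $q\nmid j$.
One may take $u_j=1$ for all $j$. The other choices serve only to match a prescribed system $(c_j^{\CH})$.
We work with formal operations until Section~\ref{sec:end}.
In polynomials in variables $C_1,C_2,\ldots$, the variable $C_j$ has \emph{weight} $j$.

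\subsection{Construction of the classes}

Say that a formal operation with coefficients in $(B_\QQ,F_B)$ has \emph{codimension} $j$
if, in its values, the coefficient of each monomial of degree $i$ is an element of degree $j-i$ of $B_\QQ$.
Such an operation has order at least $j$, and its $j$-th truncation has coefficients in $\QQ$.

\begin{Prop}\label{prop:construction}
There are reduced zero-preserving formal operations $c_j$, $j\ge1$, with coefficients in $(B,F_B)$,
such that $c_j$ has codimension $j$, the Cartan formula holds, and
\begin{equation}\label{eq:normalization}
\eps_d(c_j)=\delta_{dj}\,u_j\qquad\text{for all } d\ge0.
\end{equation}
If all monomials of $\xi$ have degree congruent to $h$ modulo $q-1$, then $c_j(\xi)=0$ for $j\not\equiv h$.
\end{Prop}
\begin{proof}
{\bf Rational construction.}
Put $\ch_i^B(\xi)=\ch_i(\xi)(\log_Bz_1,\ldots,\log_Bz_l)$ for $i\ge1$.
This is a reduced gradable additive formal operation of codimension $i$ with coefficients in $(B_\QQ,F_B)$.
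We have $\eps_d(\ch_i^B)=0$ for $d<i$, and $\eps_i(\ch_i^B)=\eps_i(\ch_i)\in\QQ^\times$ by Proposition~\ref{prop:detect}. Write
$$\log_F\Bigl(\sum_{j\ge1}C_jt^j\Bigr)=\sum_{j\ge1}\bigl(C_j+L_j(C_1,\ldots,C_{j-1})\bigr)t^j.$$
The rational polynomial $L_j$ has weight $j$, and the number of factors in each of its monomials is $1$ modulo $q-1$.
Define recursively
$$c_j=\psi_j-L_j(c_1,\ldots,c_{j-1}),\qquad \psi_j=\sum_{i\ge j}\lambda_{ji}\,\ch_i^B,$$
where the $\lambda_{ji}\in B_\QQ$ are determined by the equations \eqref{eq:normalization} with $d\ge j$.
These equations form a triangular linear system with diagonal entries in $\QQ^\times$.
So they have a unique solution, and $\lambda_{ji}$ has degree $j-i$.
The sum $\psi_j$ converges because $\ch_i^B$ has order $i$.

By induction, $c_j$ is reduced, zero-preserving, gradable and of codimension $j$.
In particular, \eqref{eq:normalization} holds for $d<j$ as well.
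The series $\log_Fc_{tot}=\sum_j\psi_jt^j$ is additive, which is the Cartan formula.

{\bf Integrality.}
Suppose that $c_1,\ldots,c_{j-1}$ have coefficients in $B$. By the Cartan formula,
$c_j(\xi+\eta)-c_j(\xi)-c_j(\eta)$ is a polynomial over $\Zp$ in the $c_i(\xi)$ and $c_i(\eta)$ with $i<j$.
Hence the reduction of $c_j$ modulo $B$ is a gradable \emph{additive} formal operation with coefficients in $(B_\QQ/B,F_B)$.
By \eqref{eq:normalization}, all the $\eps_d$ vanish on it. By Proposition~\ref{prop:detect} it is zero, so $c_j$ has coefficients in $B$.

{\bf Grading.}
Let $\xi$ be as in the last assertion; all congruences are modulo $q-1$.
Since $\exp_F$ is gradable, $\ch_i^B(\xi)=0$ unless $i\equiv h$. For degree reasons, $\lambda_{ji}=0$ unless $i\equiv j$.
So only powers $t^j$ with $j\equiv h$ occur in $\sum_j\psi_j(\xi)t^j$.
Applying the gradable series $\exp_F$, we get the same for $c_{tot}(\xi)$.
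\end{proof}

Put $\bar c_j=\tr_jc_j$. This is a homogeneous formal operation of degree $j$ with coefficients in $(\Zp,G_a)$.
It is the image of $c_j$ under the ring map $B\to\Zp$ that kills the elements of negative degree.
Hence the $\bar c_j$ satisfy the Cartan formula, and $\eps_j(\bar c_j)=u_j$.

\begin{Exl}
Let $\log_Fx=x+\frac apx^q+\ldots$, and take $u_1=1$, $u_q=0$. Then $\bar c_1=\ch_1$ and $\bar c_q=-\ch_q-\frac ap\,\ch_1^q$.
For $m\in\ZZ$ this gives $\bar c_q(mx)=\frac ap(m-m^q)z^q$, whose integrality is Fermat's little theorem.
\end{Exl}

\subsection{There are no relations modulo $p$}

\begin{Prop}\label{prop:independence}
For each $r\ge1$ the $r$-ary formal operations $\bar c_j(\xi_s)$, $j\ge1$, $1\le s\le r$, taken modulo $p$,
are algebraically independent over $\Fp$. Consequently, the $\bar c_j(\xi_s)$ are algebraically independent over $\QQ$.
\end{Prop}
\begin{proof}
The second claim follows from the first by clearing denominators, so we work modulo $p$.
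If $(\theta_\alpha)$ and $(\theta'_\beta)$ are linearly independent families of formal operations, then
the products $\theta_\alpha(\xi)\theta'_\beta(\eta)$ are linearly independent.
One sees this by taking $\xi$ and $\eta$ in disjoint sets of variables. It is therefore enough to treat $r=1$.

Suppose that there is a relation. Its weight components are relations too.
Choose a non-zero homogeneous $P\in\Fp[C_1,C_2,\ldots]$ of minimal weight $d\ge1$ with $P(\bar c_1,\bar c_2,\ldots)=0$.
We regard $P$ as a function of the series $C=\sum_jC_jt^j$.

The polynomial $P(F(C,C'))-P(C)-P(C')$ is homogeneous of weight $d$ and vanishes for $C=0$ and for $C'=0$.
So each of its monomials has weight less than $d$ both in $C$ and in $C'$.
By the Cartan formula, the polynomial vanishes at $C=\bar c_{tot}(\xi)$, $C'=\bar c_{tot}(\eta)$ for all $\xi,\eta$.
By the minimality of $d$ and the first paragraph, it is zero:
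\begin{equation}\label{eq:primitive}
P(F(C,C'))=P(C)+P(C').
\end{equation}

The linear part of $P$ is $aC_d$ for some $a\in\Fp$. We claim that $a=0$.
If $q\nmid d$, then \eqref{eq:products} gives $0=\eps_d(P(\bar c))=au_d$, and $u_d$ is a unit.
If $q\mid d$, then \eqref{eq:primitive} and \eqref{eq:height} give
$$0=p\cdot P(t^{d/q})=P\bigl([p]_F(t^{d/q})\bigr)=P(vt^d+\text{higher terms})=av.$$

Suppose that $\partial P/\partial C_j\ne0$ for some $j$, and take the largest such $j$.
The coefficient of $t^i$ in $F(C,C')$ is $C_i+C_i'$ plus a polynomial in variables of smaller index.
So differentiating \eqref{eq:primitive} with respect to $C_j'$ at $C'=0$ yields
$\frac{\partial P}{\partial C_j}(C)=\frac{\partial P}{\partial C_j}(0)$.
The right side is zero because $P$ has no linear part, a contradiction.

Thus all partial derivatives of $P$ vanish, and $P=Q^p$ for some polynomial $Q$.
The rings $\Fp[[z_1,\ldots,z_l]]$ are domains, so $Q$ is a relation of weight less than $d$. This contradicts the choice of $P$.
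\end{proof}

\subsection{Homogeneous operations are polynomials in the classes}

\begin{Prop}\label{prop:generation}
Let $M$ be a torsion-free $\Zp$-module. Let $\theta$ be a reduced $r$-ary formal operation with coefficients in $(M,G_a)$,
homogeneous of degree $d$. Then $\theta$ is a unique polynomial of weight $d$ in the $\bar c_j(\xi_s)$ with coefficients in $M$.
\end{Prop}
\begin{proof}
We first show, by induction on $d$, that $\theta$ is a polynomial in the $\ch_j(\xi_s)$, $j\ge1$, with coefficients in $M_\QQ$.

{\bf Base of induction ($d=0$).} Setting all variables to zero does not change the value $\theta(\xi)\in M$.
Since $\theta$ is reduced, it is constant.

{\bf Induction step.} Let $\xi$ and $\eta$ be $r$-tuples of series, and let $x_0$ be a new variable.
Denote by $D(\xi,\eta)$ the coefficient of $z_0$ in $\theta(\xi+x_0\eta)$. It is additive in $\eta$.
Indeed, setting $x_0$ or $x_0'$ to zero shows that the part of $\theta(\xi+x_0\eta+x_0'\eta')$ linear in $(z_0,z_0')$ is
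$z_0D(\xi,\eta)+z_0'D(\xi,\eta')$, and we may then identify $x_0'$ with $x_0$.

Fix $\xi$ in the variables $x_1,\ldots,x_l$, and let $\eta$ involve other variables $x'_1,x'_2,\ldots$ only.
Then $\eta\mapsto D(\xi,\eta)$ is an additive formal operation with coefficients in $(M_\QQ[z_1,\ldots,z_l],G_a)$.
Applying Lemma~\ref{lm:rational} to each component of $\eta$, we get
\begin{equation}\label{eq:differential}
D(\xi,\eta)=\sum_{s=1}^r\sum_{j=1}^d\theta_{s,j}(\xi)\,\ch_{j-1}(\eta_s),
\end{equation}
where $\theta_{s,j}(\xi)$ is the coefficient of $z_0z_1'\cdots z_{j-1}'$ in
$\theta(\xi_1,\ldots,\xi_s+x_0x_1'\cdots x_{j-1}',\ldots,\xi_r)$.
This description shows that $\theta_{s,j}$ is a reduced formal operation, homogeneous of degree $d-j$.
Identifying variables, we see that \eqref{eq:differential} also holds when $\xi$ and $\eta$ have variables in common.

The substitution $x_i\mapsto F(x_i,x_0)$ takes $\xi$ to $\xi+x_0\eta$ modulo $x_0^2$, for some $\eta$ not involving $x_0$.
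On the values it acts by $z_i\mapsto z_i+z_0$. So Lemma~\ref{lm:cont} gives $\partial\theta(\xi)/\partial z_i=D(\xi,\eta)$.
In the same way, $\partial\,\ch_j(\xi_s)/\partial z_i=\ch_{j-1}(\eta_s)$. Now \eqref{eq:differential} becomes
$$\frac{\partial\theta(\xi)}{\partial z_i}=\sum_{s,j}\theta_{s,j}(\xi)\,\frac{\partial\,\ch_j(\xi_s)}{\partial z_i}.$$
Multiply by $z_i$ and sum over $i$. By Euler's identity,
$$d\cdot\theta(\xi)=\sum_{s,j}j\,\theta_{s,j}(\xi)\,\ch_j(\xi_s),$$
which completes the induction.

{\bf Passage to the classes $\bar c_j$.} By construction, $\lambda_{jj}\ch_j=\bar c_j+L_j(\bar c_1,\ldots,\bar c_{j-1})$ with $\lambda_{jj}\in\QQ$.
The right side is non-zero by Proposition~\ref{prop:independence}, so $\lambda_{jj}\ne0$.
Hence $\theta=P(\bar c)$ for a polynomial $P$ of weight $d$ with coefficients in $M_\QQ$.
Choosing a basis of $M_\QQ$, we see from Proposition~\ref{prop:independence} that $P$ is unique.

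Let $m\ge0$ be minimal such that $p^mP$ has coefficients in $M$. If $m>0$, then $p^mP$ reduces to a non-zero polynomial
with coefficients in $M/p$, and this polynomial vanishes at the $\bar c_j(\xi_s)$.
Choosing a basis of $M/p$, we get a contradiction with Proposition~\ref{prop:independence}. So $m=0$.
\end{proof}

\subsection{From projective spaces to all varieties}\label{sec:end}

By Theorem~\ref{th:vishik}, the formal operations of Proposition~\ref{prop:construction} come from operations $c_j\colon\Kn^*\to B^*$.
These take values in $B^j$, vanish on $\Kn^h$ for $h\not\equiv j$, and satisfy the Cartan formula.
Indeed, using the projectors onto graded components, each of these assertions is an equality of zero-preserving
operations or binary poly-operations. By Theorem~\ref{th:vishik} it may be checked on products of projective spaces.

For a $p^n$-typical theory $A^*$ let $c_j^A$ be the composition of $c_j$ with the morphism $B^*\to A^*$.
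For $A^*=\CH^*\ot\Zp$ we obtain operations that act on products of projective spaces by $\bar c_j$.
We denote them by $\bar c_j$ as well. We first prove i)--iv) with $c_j^{\CH}=\bar c_j$.

{\bf Properties i)--iii).} Properties i) and iii) are inherited from $B^*$.
By \eqref{eq:support}, the values of $c_j^A$ lie in $\tau^jA^*$.
The equality $\tr_jc_j^A=\bar c_j\ot\id_A$ holds by the definition of $\bar c_j$.

{\bf Property iv).} A power series in the $c_j^A(\xi_s)$ is a sum $\sum_{d\ge0}P_d(c^A)$, where $P_d$ is a polynomial of weight $d$ over $A$.
By \eqref{eq:support}, the terms with $d>\dim X$ vanish on $X$. So the series defines a poly-operation.
As a formal operation, $P_d(c^A)$ has order at least $d$, and its $d$-th truncation is $P_d(\bar c)$.

Let $A$ be torsion-free. If $P_d$ is the first non-zero term of a series, then the $d$-th truncation of the series is $P_d(\bar c)$.
It is non-zero by the uniqueness in Proposition~\ref{prop:generation}. So different series define different poly-operations.

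Now let $\theta\colon(\Kt^*)^{\times r}\to A^*$ be a poly-operation. Composed with the projection $\Kn^*\to\Kt^*$ in each argument,
it gives a reduced formal operation. Suppose that $P_0,\ldots,P_{d-1}$ have been found such that
$\theta-\sum_{i<d}P_i(c^A)$ has order at least $d$. By Proposition~\ref{prop:generation}, the $d$-th truncation of this difference is
$P_d(\bar c)$ for some $P_d$ over $A$. Subtracting $P_d(c^A)$ makes the order at least $d+1$.
In the limit, $\theta-\sum_dP_d(c^A)$ vanishes on all products of projective spaces, including the point.
In particular it preserves zero, so it is zero by Theorem~\ref{th:vishik}.

Taking $A^*=\CH^*\ot\Zp$, we see that $(\bar c_j)$ is a system of Chern classes in Chow groups.

{\bf A prescribed system in Chow groups.}
It remains to show that every system $(c_j^{\CH})$ equals $(\bar c_j)$ for a suitable choice of the $u_j$. Put $u_j=\eps_j(c_j^{\CH})$.

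We have already constructed an operation to $\CH^j\ot\Zp$ on which $\eps_j$ takes the value $1$.
By the definition of a system, on $\Kt^*$ it equals $ac_j^{\CH}$, for some $a\in\Zp$, plus a combination of products of lower classes.
If $q\nmid j$, then \eqref{eq:products} gives $1=au_j$. So $u_j$ is a unit, and our choice is allowed.

Let $\bar c_j$ be the classes constructed from these $u_j$, and suppose that $\bar c_i=c_i^{\CH}$ for $i<j$.
By the Cartan formula, $\bar c_j-c_j^{\CH}$ is additive. By Lemma~\ref{lm:rational}, it acts on products of projective spaces
as a rational multiple of $\ch_j$. This multiple is zero, because $\eps_j(\bar c_j-c_j^{\CH})=0$ and $\eps_j(\ch_j)\ne0$.
Hence $\bar c_j=c_j^{\CH}$ by Theorem~\ref{th:vishik}. This completes the proof of Theorem~\ref{th:main}. \qed

\end{document}
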